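# Anchored Colorings: Balanced Antichain Partitions of the Boolean Lattice with Linearly Many Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n)$ be the least number of antichains that partition the nonempty proper subsets of an $n$-set and have a common size, with at most one smaller exception. The best upper bound known to us is $O(n^2/\log n)$ (Elzobi–Lonc, 2003), while a longest chain forces $n-1$ antichains. In this work, we show that $f(n)=\Theta(n)$. More precisely,
$$3.77\,n\le f(n)\le 8.58\,n$$
for all large $n$. The upper bound extends to every prescribed sequence of class sizes not exceeding $2^n/(8.58n)$. Our construction resembles the color-splitting idea that Dau et al. introduced for Merkle trees: a color spent on shallow elements in one part of the poset is reused on deep elements in the other part. A new shifting rule lets each color serve many levels at once. We also determine how many extreme levels must be deleted before the required number of classes becomes asymptotic to the height.

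## 1. Introduction

The *Boolean lattice* consists of the subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion. An *antichain* is a family in which no member contains another. The empty set and $[n]$ are comparable with everything, so they are removed when antichain partitions are studied. What remains splits into $n-1$ antichains, one for each set size. This partition is very uneven: its smallest class has $n$ members and its largest has $\Theta(2^n/\sqrt n)$.

### 1.1 The Problem of Interest

We ask how many antichains are needed if their sizes must be equal. Following Elzobi and Lonc [2], let $f(n)$ be the least $t$ such that the nonempty proper subsets of $[n]$ can be partitioned into $t$ antichains of the same size, except that one may be smaller. The problem is to determine the order of growth of $f(n)$.

### 1.2 Applications

**Mutual exclusion scheduling** [7] assigns unit jobs to $m$ processors so that conflicting jobs never run together. Suppose that the jobs are the nonempty proper subsets of $[n]$ and that nested sets conflict. For large $n$ and any $m\le 2^n/(8.58n)$, our result gives a schedule with no idle processor before the last round.

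**Private retrieval of chains** arises when records are indexed by sets of attributes and a client reads a nested sequence of them. An antichain holds at most one requested record, so one private query per antichain suffices, as for the tree paths in [1]. Our partition gives $O(n)$ equal sub-databases without replicating any record.

### 1.3 Existing Solutions

The Hajnal–Szemerédi theorem [6] gives a balanced coloring of any graph of maximum degree $\Delta$ with $\Delta+1$ colors. In our setting $\Delta=2^{n-1}-2$. Partitions of the lattice into antichains of a given size go back to Lonc [3], and Elzobi and Lonc [2] proved $f(n)=O(n^2/\log n)$. We know of no later improvement, and of no lower bound asymptotically above $n$.

**Table 1.** Antichain partitions of the nonempty proper subsets of $[n]$, for large $n$.

| Approach | Number of classes | Class sizes |
|---|---|---|
| Levels | $n-1$ | from $n$ to $\Theta(2^n/\sqrt n)$ |
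| Hajnal–Szemerédi [6] | $2^{n-1}-1$ | differ by at most one |
| Elzobi–Lonc [2] | $O(n^2/\log n)$ | equal, except one |
| **This work, construction** | at most $8.58n$ | either requirement |
| **This work, lower bound** | at least $3.77n$ | either requirement |

### 1.4 Our Proposal

Dau et al. [1] solved the corresponding problem for perfect binary trees. When their Color-Splitting Algorithm gives two siblings different colors, it bars each color from the subtree below its node. The unused part of that color goes to the opposite subtree, where it colors deeper nodes. Prefix-sum inequalities guarantee that the remaining demands can be met.

In our setting, the analogues of the two subtrees are the sets that meet a small set $S$ and the sets that avoid it. We call $S$ an *anchor*. A color is first spent on small sets meeting its anchor. It is then brought to the required size with middle-sized sets avoiding the anchor, subject to a prefix-sum condition. Large sets are treated by complementation.

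Anchors can have only about $\frac12\log_2 n$ elements. If every level has its own colors, this leads to order $n^2/\log n$ colors (Remark 1). We avoid that loss with a *shifting rule*, in which the level that a color uses depends on how many earlier anchors a set meets.

### 1.5 Contributions

- We prove that $f(n)=\Theta(n)$, which settles its order of growth.
- We realize *every* sequence of class sizes whose largest entry is at most $2^n/(8.58n)$.
- We prove that $(1+4\ln 2-o(1))n$ classes are necessary. Thus, unlike in a perfect binary tree, balance costs a constant factor over the height.
- For the sets with sizes between $r$ and $n-r$, where $r\le n/3$, we show that this factor tends to one exactly when $r=n^{1-o(1)}$.

Section 2 collects notation and tools. Section 3 states the algorithm and the results. Section 4 proves the upper bound and Section 5 the lower bound. Section 6 concludes, and the appendices prove three technical lemmas.

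## 2. Preliminaries

Throughout, $\log$ has base two and $n$ is sufficiently large. Implicit constants may depend on the fixed parameter $\varepsilon$ below, but all estimates are uniform in $r$.

### 2.1 Truncated Boolean Lattices

Let $L_j$ be the family of $j$-subsets of $[n]$, called *level* $j$. For an integer $1\le r\le n/3$, put
$$B(n,r)=L_r\cup\dots\cup L_{n-r},\qquad h=n-2r+1,\qquad \theta=\frac{\log(n/r)}{\log n}.$$
The *height* $h$ satisfies $n/3\le h\le n$, and $0<\theta\le1$. We also set
$$\gamma_-=4\ln2=2.772\ldots,\qquad \gamma_+=\frac{12}{\log 3}=7.571\ldots.$$

### 2.2 Standard Tools

**(T1) Lubell [8].** A uniformly random maximal chain contains a uniformly random set from each level and meets an antichain $A$ at most once. Hence $\sum_j|A\cap L_j|/|L_j|\le1$.

**(T2) Kruskal–Katona, in Lovász's form [9].** If a family of $j$-sets has $\binom zj$ members, with $z\ge j$ real, then at least $\binom z{j-1}$ sets of size $j-1$ are contained in its members.

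**(T3) Hall [10].** Finite sets $Q_1,\dots,Q_u$ have pairwise disjoint subsets of sizes $e_1,\dots,e_u$ if $|\bigcup_{i\in I}Q_i|\ge\sum_{i\in I}e_i$ for every $I\subseteq[u]$.

**(T4) Binomial estimates.** For $z\ge 0$, at most $2^ne^{-2z^2/n}$ sets have size at most $n/2-z$. Every level has at most $2^n/\sqrt n$ members. For fixed $K$, every level within $K\sqrt n$ of $n/2$ has $\Theta(2^n/\sqrt n)$ members.

**(T5) Harris–Kleitman [11].** For families closed under taking subsets, the density of their intersection is at least the product of their densities.

## 3. Balanced Colorings of the Boolean Lattice

### 3.1 Problem Description

A *coloring* of $B(n,r)$ is a partition into antichains, called color classes. It is *balanced* if the class sizes differ by at most one. Let $\chi(n,r)$ be the least number of colors in a balanced coloring. A longest chain shows that $\chi(n,r)\ge h$.

More generally, a *color sequence* is a list of positive integers $(c_1,\dots,c_t)$ with sum $|B(n,r)|$. It is *realizable* if some coloring uses color $i$ exactly $c_i$ times for every $i$.

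### 3.2 Our Solution

Fix $0<\varepsilon\le1$, put $\eta=\varepsilon/100$, and choose $K$ with $2e^{-2K^2}\le\eta$. Level $\ell$ is *central* if $|\ell-n/2|\le K\sqrt n$. By (T4), the central levels together have at least $(1-\eta)2^n$ members. Define
$$k=\Big\lfloor\tfrac12\log n-\log\log n\Big\rfloor,\qquad m=\Big\lfloor\frac{2^n}{h+(\gamma_+\theta+\varepsilon)n}\Big\rfloor,\qquad u_\ell=\Big\lfloor\frac{(1-3\eta)|L_\ell|}{m}\Big\rfloor.$$
Then $2^n/(10n)\le m\le3\cdot2^n/n$.

**Definition 1 (Seed).** A *seed* is an antichain $A$ together with an anchor $S\subseteq[n]$, where $1\le|S|\le k$, of one of two kinds.

- A *lower seed* lies below the central levels, and every member meets $S$. Its *free region* is $\{y:y\cap S=\emptyset\}$.
- An *upper seed* lies above the central levels, and no member contains $S$. Its *free region* is $\{y:S\subseteq y\}$.

A central set in the free region is incomparable with every member of the seed, because the sizes exclude one inclusion and the anchor excludes the other. So a subfamily of a seed remains an antichain after we add any sets from its free region that lie in a single central level.

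**Algorithm 1: Anchored Coloring**

*Input:* a color sequence $(c_1,\dots,c_t)$ with all $c_i\le m$.

1. **Seed.** Partition the noncentral sets of $B(n,r)$ into the seeds given by Lemma 3.
2. **Trim.** While the current seed has uncolored members, take the next unused color $i$. If at least $c_i$ members remain, give color $i$ to $c_i$ of them. Otherwise give it to all that remain and call $i$ *open*. An open color inherits the anchor and free region of the seed, and its shortfall is its *demand*. Do this for every seed.
3. **Reserve.** In each central level, set aside $m$ sets containing the element $1$ and $m$ sets avoiding it.
4. **Place.** Assign each open color to a central level, so that level $\ell$ receives at most $u_\ell$ colors and their anchors are pairwise disjoint.
5. **Fill.** Meet the demand of each open color with unreserved sets from its free region in its assigned level.
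6. **Stitch.** List the uncolored sets in increasing order of size. Begin each level with its reserved sets avoiding $1$, and end it with its reserved sets containing $1$. Cut the list into consecutive segments whose lengths are the sizes $c_i$ of the unused colors, and color the segments accordingly.

Our two main results follow. They are proved in Sections 4 and 5, respectively.

**Theorem 1.** *For every $0<\varepsilon\le1$ there is $n_0$ such that the following holds for $n\ge n_0$ and $1\le r\le n/3$. Every color sequence for $B(n,r)$ with*
$$\max_i c_i\le\frac{2^n}{h+(\gamma_+\theta+\varepsilon)n}$$
*is realizable.*

**Theorem 2.** *For every $\varepsilon>0$ there is $n_0$ such that the following holds for $n\ge n_0$ and $1\le r\le n/3$. If a coloring of $B(n,r)$ has $t$ classes, all but at most one of size at least $2^n/(10n)$, then*
$$t\ge h+(\gamma_-\theta-\varepsilon)n.$$

**Corollary 1.** *We have*
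$$(1+\gamma_--o(1))n\le f(n)\le(1+\gamma_++o(1))n$$
*and, uniformly for $1\le r\le n/3$,*
$$h+(\gamma_-\theta-o(1))n\le\chi(n,r)\le h+(\gamma_+\theta+o(1))n.$$
*In particular, $\chi(n,r)=(1+o(1))h$ if and only if $r=n^{1-o(1)}$.*

*Proof.* Let $t=\lceil h+(\gamma_+\theta+2\varepsilon)n\rceil$ and $c=\lceil|B(n,r)|/t\rceil$. Theorem 1 applies to the balanced sequence with $t$ entries. It also applies to the sequence $c,\dots,c$ followed by the remainder, if any, which has at most $t$ entries. This gives both upper bounds.

For the lower bounds we may assume that there are at most $9n$ classes. Since $|B(n,r)|=(1-o(1))2^n$, all but at most one class then have size at least $2^n/(10n)$, and Theorem 2 applies. The last statement follows from $n/3\le h\le n$. ∎

**Remark 1.** Sharing colors between levels is necessary. Suppose that a balanced coloring of $B(n,1)$ has $t\le n^2$ colors, and that each color occurs on at most one level $j\le n/4$. For a color occurring on such a level $j$, consider the sets containing none of its $j$-sets. This family is closed under taking subsets and includes all other members of the class, so its density is at least $1/(2n^2)$.

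If $u$ colors occur on level $j$, their families intersect in the sets of size less than $j$. By (T4) and (T5), $(2n^2)^{-u}\le e^{-n/8}$. Summing the resulting bound on $u$ over $j\le n/4$ gives $t=\Omega(n^2/\log n)$.

### 3.3 Related Works and Comparisons

**Ancestral colorings.** Dau et al. [1] proved that a sequence of $h$ class sizes is realizable in a perfect binary tree of height $h$, with the root removed, exactly when it is majorized by the level sizes. The analogous statement fails for $B(n,1)$. Every balanced sequence with between $n-1$ and $3.77n$ entries is majorized by the level sizes, but by Theorem 2 none is realizable. Our reuse of colors nevertheless resembles the splitting mechanism of [1]. Step 6 is also related to the stitching of layer-based colorings discussed there.

**Equal antichains.** The closest earlier result is the bound of Elzobi and Lonc [2], which we improve by a factor of order $n/\log n$. We claim no priority for the simple device of combining small sets that meet a fixed set with larger sets that avoid it. The new ingredient in the construction is the shifting rule, which overcomes the obstruction in Remark 1.

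**Tilings and chain partitions.** Tomon [4] proved that $B(n,1)$ can be partitioned into copies of any fixed poset whose size divides $2^n-2$, provided $n$ is large. Our antichains instead have size of order $2^n/n$. For the dual problem of partitioning into chains of nearly equal size, see Sudakov, Tomon and Wagner [5].

**Techniques.** Our anchors are obtained by the standard random construction of expanders, which goes back to Pinsker [12]. The lower bound iterates the Kruskal–Katona theorem along an antichain, as in the work of Clements [13] and of Daykin, Godfrey and Hilton [14].

## 4. An Algorithm for Finding Colorings with Prescribed Class Sizes

### 4.1 The Shifting Rule

Let $S_1,\dots,S_N$ be a list of anchors, and let $\beta(x)$ be the number of indices $i$ for which $x$ meets $S_i$. For an index $i$ and an integer *threshold* $T$, define
$$w_i(x)=|x|+\big|\{i'<i:x\cap S_{i'}\ne\emptyset\}\big|,$$
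$$A(i,T)=\{x:x\cap S_i\ne\emptyset,\ w_i(x)=T\}.$$

**Lemma 1.** *Every $A(i,T)$ is an antichain. If $|x|\le T\le|x|+\beta(x)-1$, then $x\in A(i,T)$ for some $i$.*

*Proof.* If $x\subsetneq y$, then $w_i(x)<w_i(y)$, which gives the first claim. As $i$ increases through the anchors met by $x$, the value $w_i(x)$ runs through $|x|,|x|+1,\dots,|x|+\beta(x)-1$. This gives the second. ∎

**Example 1.** Take $S_i=\{i\}$ for $i\in[n]$. The class $A(3,4)$ consists of the $3$-sets with middle element $3$ and the $4$-sets with least element $3$. For instance, it contains $\{2,3,5\}$ and $\{3,4,5,6\}$. Here $\beta(x)=|x|$, so thresholds that are powers of two cover every nonempty set, using $O(n\log n)$ classes in total.

To remove the factor $\log n$, we use anchors of size about $k$. Every small set must still meet many of them. Put $g=\lceil n/k\rceil$. A *$d$-fold system* is the list of the $N=dg$ blocks of $d$ partitions of $[n]$, each partition having $g$ nonempty blocks of size at most $k$.

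**Lemma 2.** *Fix $0<\delta<1$ and put $C=1+2/\delta$. For large $n$, the following systems exist.*

*(a) A $3$-fold system with $\beta(x)>(2-\delta)|x|$ whenever $1\le|x|\le n/k^C$.*

*(b) A $\lceil\sqrt k\rceil$-fold system with $\beta(x)\ge\min\{|x|,D\}$ for all $x$, where $N$ is its number of anchors and $D=\lfloor(1-\delta)N\rfloor$.*

*Proof.* See Appendix A. ∎

**Lemma 3.** *The noncentral sets of $B(n,r)$ can be partitioned into at most $h+(\gamma_+\theta+\varepsilon/2)n$ seeds, so that each element of $[n]$ belongs to the anchors of $O(\log n)$ seeds.*

*Proof.* Let $\delta>0$ be small in terms of $\varepsilon$. We cover every set $x$ of size $j\in[r,n/2]$ by classes $A(i,T)$, in three ranges.

*Range 1: $j\le n/k^C$.* Use system (a). By Lemma 1, any integer threshold in $[j,(3-\delta)j]$ covers $x$. One such threshold is $\lfloor r(3-\delta)^a\rfloor$, where $a\ge0$ is the least integer with $r(3-\delta)^a\ge j$. At most $\theta\log n/\log(3-\delta)+2$ values of $a$ occur. Since $g=(2+o(1))n/\log n$, the number of classes is at most
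$$3g\left(\frac{\theta\log n}{\log(3-\delta)}+2\right)=\left(\frac{6\theta}{\log(3-\delta)}+o(1)\right)n.$$

*Range 2: $n/k^C<j\le D$.* Use system (b), which has $N=\Theta(n/\sqrt k)$ anchors. Here $\beta(x)\ge j$, and the interval $[j,2j-1]$ contains a power of two. At most $C\log k+2$ such powers occur. This range therefore uses $O(N\log k)=o(n)$ classes.

*Range 3: $j>D$.* Use system (b) again. Now $\beta(x)\ge D$, and $[j,j+D-1]$ contains a threshold $r+aD$ with $a\ge 0$ an integer. At most $(n/2-r)/D+2$ of these occur, giving at most
$$N\left(\frac{n/2-r}{D}+2\right)\le\frac{h}{2(1-\delta)}+o(n)$$
classes.

For sufficiently small $\delta$, the total is at most $h/2+(\gamma_+\theta/2+\varepsilon/4)n$. An element lies in three anchors of system (a), each used with $O(\log n)$ thresholds. It lies in $\lceil\sqrt k\rceil$ anchors of system (b), each used with $O(\sqrt k)$ thresholds. So it belongs to the anchors of $O(\log n)$ classes.

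Discard all sets except those of $B(n,r)$ below the central levels, and keep each remaining set in just one class. This gives the lower seeds. Complementing their members gives the upper seeds. ∎

### 4.2 Feasible Demand Sequences

As in [1], a condition on prefix sums tells us that the outstanding demands can be met.

**Definition 2 (Feasible demand sequence).** Let $\ell$ be a central level. A sequence of positive integers $e_1\ge\dots\ge e_u$ is *$\ell$-feasible* if
$$e_1+\dots+e_i\le\frac{i\,|L_\ell|}{2^{k+1}+(1+\eta)i}-2m\qquad\text{for all }1\le i\le u.$$

**Lemma 4.** *Let $Q_1,\dots,Q_u$ be free regions with pairwise disjoint anchors. Let $(e_1,\dots,e_u)$ be $\ell$-feasible, and let $P\subseteq L_\ell$ have $2m$ members. Then there are pairwise disjoint families $Y_i\subseteq(Q_i\cap L_\ell)\setminus P$ with $|Y_i|=e_i$.*

*Proof.* See Appendix B. ∎

### 4.3 A Proof of Correctness

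*Proof of Theorem 1.* The entries $c_i$ are integers, so they are at most $m$. We show that every step of Algorithm 1 succeeds and that every class is an antichain.

*Step 1.* Lemma 3 provides $\sigma\le h+(\gamma_+\theta+\varepsilon/2)n$ seeds. Since $h+(\gamma_+\theta+\varepsilon)n\le10n$,
$$\sigma m\le(1-\varepsilon/20)2^n=(1-5\eta)2^n.\tag{1}$$

*Step 2.* Each seed creates at most one open color, whose demand is at most $m$. If the colors ran out, the total demand would be at least the number of central sets, which is at least $(1-\eta)2^n$. This contradicts (1).

*Step 3.* In each central level, a fraction $1/2+o(1)$ of the sets contain $1$. Also $m/|L_\ell|=O(n^{-1/2})$. Thus both reserves exist.

*Step 4.* There are $O(\sqrt n)$ central levels. By (1) and $2^n/m\ge n/3$, their total capacity satisfies
$$\sum_\ell u_\ell\ge(1-4\eta)\frac{2^n}{m}-O(\sqrt n)\ge\sigma+\frac{\eta n}{3}-O(\sqrt n).$$
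Place the open colors one at a time. By Lemma 3, the current anchor meets the anchors of $O(\log^2n)$ other open colors. These rule out $O(\log^2n)$ levels, each of capacity $O(\sqrt n)$, so the excluded capacity is $o(n)$. Fewer than $\sigma$ colors have been placed. Hence some permitted level still has room.

*Step 5.* Level $\ell$ has at most $u_\ell$ demands, each at most $m$. For $1\le i\le u_\ell$,
$$\frac{(i+2)m\,\big(2^{k+1}+(1+\eta)i\big)}{i\,|L_\ell|}\le\frac{3\cdot2^{k+1}m}{|L_\ell|}+(1+\eta)(1-3\eta)+\frac{4m}{|L_\ell|}.$$
The first term is $O(1/\log n)$, because $2^k\le\sqrt n/\log n$. The second is at most $1-2\eta$, and the third is $o(1)$. The sum is therefore less than one, so the sorted demands are $\ell$-feasible. Lemma 4 meets them without touching the reserves. The completed classes are antichains by the observation after Definition 1.

*Step 6.* Every color used so far now has its prescribed size. The sizes of the unused colors therefore sum to the length of the list. Each segment has length at most $m$, and each central level contributes at least $2m$ sets. So a segment lies in one level or crosses one boundary between levels.

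In the first case it is an antichain. In the second case it consists of $\ell$-sets containing $1$ and $(\ell+1)$-sets avoiding $1$, and is again an antichain. ∎

## 5. A Lower Bound on the Number of Colors

We give the levels weights that sum to about $n+\gamma_-\theta n$. We then show that a large antichain collects weight at most $1+o(1)$.

Put $\lambda=\frac12\log n$ and $J_0=\lfloor n/\sqrt\lambda\rfloor$. For an antichain $A\subseteq B(n,r)$, write $a_j=|A\cap L_j|/|L_j|$ and define
$$\kappa=\sum_{j=1}^{J_0}\frac{n-j+1}{j}\,a_j,\qquad \kappa'=\sum_{j=1}^{J_0}\frac{n-j+1}{j}\,a_{n-j},\qquad \mu=\sum_{J_0<j<n-J_0}a_j.$$
The *weight* of $A$ is
$$W(A)=\frac{\kappa+\kappa'}{\lambda}+\mu.$$
Complementation exchanges $\kappa$ and $\kappa'$ and preserves $\mu$.

If the small members of $A$ are $s$ singletons, then $\kappa=s$. The next lemma says that, in general, the small members exclude about as much as $\kappa$ singletons would.

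**Lemma 5.** *For every integer $J$ with $J_0<J\le n$,*
$$\sum_{j\ge J}a_j\le\left(1-\frac{J}{n+1}\right)^{\kappa}.$$

*Proof.* See Appendix C. ∎

**Lemma 6.** *Every antichain $A\subseteq B(n,r)$ has $W(A)\le n/\lambda$. If $|A|\ge2^n/(10n)$, then $W(A)\le1+o(1)$.*

*Proof.* Every coefficient of an $a_j$ in $W(A)$ is at most $n/\lambda$, so (T1) gives the first claim. For the second, assume by symmetry that $\kappa\ge\kappa'$.

We first show that $\kappa'\le2$. This is clear if $\kappa\le2$. Otherwise, Lemma 5 gives, for $1\le I\le J_0$,
$$F(I):=\sum_{i=1}^{I}a_{n-i}\le\left(\frac{I+1}{n+1}\right)^2.$$
Summation by parts then yields
$$\kappa'\le(n+1)\left(\sum_{I=1}^{J_0-1}\frac{F(I)}{I(I+1)}+\frac{F(J_0)}{J_0}\right)\le\frac{6J_0}{n+1}\le2.$$

Next, take $J=\lceil n/2-n^{2/3}\rceil$. By (T4) and Lemma 5,
$$\frac{2^n}{10n}\le|A|\le2^ne^{-2n^{1/3}}+\frac{2^n}{\sqrt n}\left(\frac12+o(1)\right)^{\kappa}.$$
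It follows that $\kappa\le(1+o(1))\lambda$.

If $\kappa\le\lambda^{3/4}$, then $(\kappa+\kappa')/\lambda=o(1)$, while $\mu\le1$ by (T1). If $\kappa>\lambda^{3/4}$, Lemma 5 with $J=J_0+1$ gives
$$\mu\le\exp\!\big(-(1-o(1))\lambda^{1/4}\big)=o(1),$$
while $(\kappa+\kappa')/\lambda\le1+o(1)$. In both cases $W(A)\le1+o(1)$. ∎

*Proof of Theorem 2.* If $r>J_0$, then $\theta=o(1)$ and the bound $t\ge h$ suffices. Suppose that $r\le J_0$. On each level of $B(n,r)$, the densities of the color classes sum to one. Hence
$$\sum_AW(A)=\frac2\lambda\sum_{j=r}^{J_0}\frac{n-j+1}{j}+(n-2J_0-1).$$
We have
$$\sum_{j=r}^{J_0}\frac1j\ge\ln\frac{J_0}{r}=\theta\ln n-O(\log\log n),\qquad \frac{2\ln n}{\lambda}=\gamma_-.$$
The total weight is therefore at least $(1+\gamma_-\theta-o(1))n$. By Lemma 6, it is at most $(1+o(1))t+n/\lambda$. Since $h\le n$, the theorem follows. ∎

## 6. Conclusions

We have shown that $\Theta(n)$ antichains are necessary and sufficient for a balanced partition of the nonempty proper subsets of $[n]$. The upper bound combines anchors with a rule that shares each color among many levels. Up to $o(n)$, the excess over the height is caused by the sets of size $o(n)$ and their complements.

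We have not determined the leading constant. It remains open whether $f(n)/n$ converges and, if so, where its limit lies between $1+4\ln2$ and $1+12/\log_2 3$. Our results are asymptotic and do not address small $n$. For retrieval applications, it would also be useful to compute the position of a set within its class in time polynomial in $n$.

## Appendix A. Proof of Lemma 2

Add fewer than $k$ dummy elements to obtain a ground set of size $gk$. Choose $d$ independent, uniformly random partitions of it into $g$ labeled blocks of size $k$. Deleting the dummy elements gives a $d$-fold system with $N=dg$ anchors.

Fix a $j$-set $x\subseteq[n]$ and a collection of $v$ block labels, of which $v_i$ belong to partition $i$. The probability that $x$ meets only blocks in this collection is
$$\prod_{i=1}^d\frac{\binom{v_ik}{j}}{\binom{gk}{j}}\le\prod_{i=1}^d\left(\frac{v_i}{g}\right)^j\le\left(\frac vN\right)^{dj},$$
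where the last step is the arithmetic–geometric mean inequality.

Let $b\ge1$ be real, with $\varphi:=bj/N\le1$, and take $v=\lfloor bj\rfloor$. The function $(eN/v)^v$ is increasing for $0<v\le N$, and $n/j\le bk/\varphi$. By a union bound, the probability that some $j$-set meets at most $bj$ anchors is at most
$$\binom nj\binom Nv\varphi^{dj}\le\left[\frac{en}{j}\left(\frac e\varphi\right)^b\varphi^d\right]^j\le\Big[b\,e^{b+1}\,k\,\varphi^{\,d-b-1}\Big]^j.\tag{2}$$

For (a), take $d=3$ and $b=2-\delta$. If $j\le n/k^C$, then $\varphi\le k^{1-C}=k^{-2/\delta}$. The bracket on the right of (2) is at most $2e^3/k=o(1)$.

For (b), take $d=\lceil\sqrt k\rceil$ and $b=1$. If $j\le D$, then $\varphi\le1-\delta$. The bracket is at most $e^2k(1-\delta)^{d-2}=o(1)$.

In each case the sum of (2) over the relevant $j\ge1$ is $o(1)$, so a suitable system exists. In (b), a set of size greater than $D$ contains a $D$-set and hence also meets at least $D$ anchors. ∎

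## Appendix B. Proof of Lemma 4

Choose $y$ uniformly from $L_\ell$, and prescribe for each of $v\le2k$ elements whether it belongs to $y$. Expose these elements one at a time. Since $|\ell-n/2|\le K\sqrt n$, each conditional probability is $\frac12(1+O(n^{-1/2}))$. The prescription therefore holds with probability $2^{-v}(1+o(1))$.

Put $p_i=\Pr[y\in Q_i]$. The anchors are disjoint and have size at most $k$, so
$$p_i\ge2^{-k-1},\qquad \Pr[y\in Q_i\cap Q_{i'}]\le(1+\eta)p_ip_{i'}\quad(i\ne i').$$
For a nonempty set $I\subseteq[u]$ of size $s$, let $Z=\sum_{i\in I}\mathbf 1[y\in Q_i]/p_i$. Then $\mathbb EZ=s$ and $\mathbb EZ^2\le2^{k+1}s+(1+\eta)s^2$. By Cauchy–Schwarz,
$$\Pr[Z>0]\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge\frac{s}{2^{k+1}+(1+\eta)s}.$$
Feasibility now gives
$$\Big|\bigcup_{i\in I}(Q_i\cap L_\ell)\setminus P\Big|\ge\frac{s\,|L_\ell|}{2^{k+1}+(1+\eta)s}-2m\ge e_1+\dots+e_s\ge\sum_{i\in I}e_i.$$
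The lemma follows from (T3). ∎

## Appendix C. Proof of Lemma 5

Let $A^-$ consist of the members of $A$ of size at most $J_0$. Let $F_j$ be the family of $j$-sets containing no member of $A^-$. If a maximal chain meets $A$ at level $J$ or above, its $J$-set lies in $F_J$, because $A$ is an antichain. By (T1),
$$\sum_{j\ge J}a_j\le\frac{|F_J|}{\binom nJ}.\tag{3}$$
We may assume that $F_J$ is nonempty, in which case $F_j$ is nonempty for all $j\le J$.

Put $z_0=n$. For $1\le j\le J$, let $E_j$ be the disjoint union of $F_j$ and $A^-\cap L_j$. Define real numbers $j\le z_j\le z_j'\le n$ by
$$|F_j|=\binom{z_j}{j},\qquad|E_j|=\binom{z_j'}{j}.$$
Every $(j-1)$-subset of a member of $E_j$ lies in $F_{j-1}$. Hence (T2) gives $z_j'\le z_{j-1}$ for $j\ge2$. For $j=1$ this inequality holds by definition.

The polynomial
$$G_j(z)=\frac{\binom zj}{\binom nj}=\prod_{i=0}^{j-1}\frac{z-i}{n-i}$$
has derivative at most $j/(n-j+1)$ on $[j,n]$, since all its factors lie in $[0,1]$ there. Therefore
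$$\frac{|A^-\cap L_j|}{|L_j|}=G_j(z_j')-G_j(z_j)\le\frac{j}{n-j+1}\,(z_{j-1}-z_j).$$
Multiplying by $(n-j+1)/j$ and summing over $j\le J$ gives $\kappa\le n-z_J$. Finally,
$$\frac{|F_J|}{\binom nJ}=\prod_{i=0}^{J-1}\left(1-\frac{n-z_J}{n-i}\right)\le\exp\left(-\kappa\sum_{i=0}^{J-1}\frac1{n-i}\right)\le\left(\frac{n-J+1}{n+1}\right)^{\kappa}.$$
Together with (3), this proves the lemma. ∎
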